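\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\Fl}{Fl}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Degeneracy Loci Classes in $K$-theory and Cohomology\\
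--- A Positive Riemann--Roch Formula ---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Cayley transform takes the $K$-theory class of every vexillary degeneracy locus of type B, C or D to an alternating sum of effective cycles. The same assertion for the Chern character is false. As an application, the $GP$- and $GQ$-functions of Ikeda--Naruse become Schur $P$-positive and Schur $Q$-positive after the substitution $x_i=y_i/(1-\beta y_i/2)$. This is a shifted counterpart of the Schur positivity of symmetric Grothendieck polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}
A symplectic or orthogonal degeneracy locus has a fundamental class in cohomology and a structure sheaf in $K$-theory. For Lagrangian and maximal orthogonal Grassmann bundles both classes are Pfaffians. The first formula is due to Pragacz \cite{Pragacz} and Kazarian \cite{Kazarian}, and the second to Hudson, Ikeda, Matsumura and Naruse \cite{HIMN}. Our aim is to compare the two theories by a ring isomorphism under which the $K$-theory class expands in Schubert classes with predictable signs.

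All varieties are defined over $\CC$, and cohomology has rational coefficients.

\subsection{Lenart's theorem in type A}
We begin with the model for such a comparison. The $K$-ring and the cohomology ring of the ordinary flag variety are isomorphic by the rule $1-[L]\mapsto c_1(L^\vee)$ for tautological line bundles $L$. Under this rule the structure sheaf of a Schubert variety becomes a Grothendieck polynomial. Lenart \cite{Lenart99} proved that the expansion of this polynomial in Schubert polynomials alternates in sign according to the degree. For Grassmannians this is the Schur expansion studied by Fomin--Greene \cite{FominGreene} and Lenart \cite{Lenart00}. A two-parameter version for Grassmannians is due to Yeliussizov \cite{Yeliussizov} and Hawkes--Scrimshaw \cite{HawkesScrimshaw}.

The same rule does not define a homomorphism in the other classical types. The Weyl group now exchanges $L$ and $L^\vee$, and $1-[L^\vee]$ is not the negative of $1-[L]$. A different coordinate is needed even to state the problem.

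\subsection{Symplectic and orthogonal degeneracy loci}
Let $V$ be an orthogonal space of dimension $2n+1$ (type B), a symplectic space of dimension $2n$ (type C), or an orthogonal space of dimension $2n$ (type D). Let $G$ be its connected isometry group. We write $\Fl$ for the variety of isotropic flags $F_1\subset\cdots\subset F_n$ with $\dim F_i=i$, and $\calG$ for the variety of isotropic subspaces $U$ of dimension $n$. In type D we fix one connected component of each of these varieties. The two choices are arbitrary.

For every product $X$ of flag varieties $G/P$ there is a ring isomorphism
\[
\kappa:K(X)\otimes\QQ\longrightarrow H^*(X),
\]
which we call the \emph{Cayley transform} (Section \ref{sec:cayley}). On $\Fl$ it is determined by
\begin{equation}\label{eq:kappaL}
\kappa[L]=\frac{2+c_1(L)}{2-c_1(L)},\qquad L=F_i/F_{i-1}.
\end{equation}

\begin{defn}
A closed subvariety $Y\subset X$ is \emph{Cayley-alternating} if
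\begin{equation}\label{eq:alt}
\kappa[\calO_Y]=\sum_{k\geq0}\left(-\frac12\right)^k\gamma_k,
\end{equation}
where each $\gamma_k$ is a nonnegative integer combination of Schubert classes of codimension $\codim Y+k$.
\end{defn}

Fix integers $1\leq g_1<\cdots<g_r\leq n$, with $g_r<n$ in type D. They correspond to the strict partition $\lambda$ given by $\lambda_i=n+1-g_i$ in types B and C, and by $\lambda_i=n-g_i$ in type D. Put
\begin{equation}\label{eq:Omega}
\Omega_\lambda=\{(F_\bullet,U)\in\Fl\times\calG \mid \dim(U\cap F_{g_i})\geq i,\ \ i=1,\dots,r\}.
\end{equation}
Its fiber over a point of $\Fl$ is the Schubert variety $X^\lambda\subset\calG$, of codimension $|\lambda|$.

\begin{thm}\label{main}
In types B, C and D, the locus $\Omega_\lambda$ is Cayley-alternating, and so is $X^\lambda$.
\end{thm}

This extends to a larger family. Let $0\leq p_1\leq\cdots\leq p_r\leq n$ and $0\leq q_1\leq\cdots\leq q_r\leq n$ be such that the sums $p_i+q_i$ are positive and strictly increasing. In type D assume also that $p_r+q_r<2n$. The \emph{vexillary} loci of Anderson--Fulton \cite{AndersonFulton} are the nonempty loci of the form
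\begin{equation}\label{eq:vex}
\Omega_{p,q}=\{(E_\bullet,F_\bullet)\in\Fl\times\Fl \mid \dim(E_{p_i}\cap F_{q_i})\geq i,\ \ i=1,\dots,r\}.
\end{equation}
Anderson \cite{Anderson} gave Pfaffian formulas for their $K$-theory classes.

\begin{thm}\label{mainvex}
In types B, C and D, every vexillary locus is Cayley-alternating. So is the Schubert variety in $\Fl$ obtained from it by fixing $F_\bullet$.
\end{thm}

The Chern character cannot take the place of $\kappa$. Example \ref{ex:ch} gives a smooth vexillary Schubert variety whose Chern character has a coefficient of the wrong sign.

\subsection{The $GP$- and $GQ$-functions}
Ikeda and Naruse \cite{IkedaNaruse} defined symmetric functions $GP_\lambda(x)$ and $GQ_\lambda(x)$ depending on a parameter $\beta$. At $\beta=-1$ they represent the classes $[\calO_{X^\lambda}]$, and at $\beta=0$ they are Schur's functions $P_\lambda$ and $Q_\lambda$.

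\begin{thm}\label{mainGQ}
Substitute $x_i=y_i/(1-\beta y_i/2)$. For each strict partition $\lambda$ there are nonnegative integers $a_{\lambda\mu}$ and $b_{\lambda\mu}$ such that
\[
GP_\lambda(x)=\sum_{\mu\supseteq\lambda}a_{\lambda\mu}\Big(\frac\beta2\Big)^{|\mu|-|\lambda|}P_\mu(y),
\qquad
GQ_\lambda(x)=\sum_{\mu\supseteq\lambda}b_{\lambda\mu}\Big(\frac\beta2\Big)^{|\mu|-|\lambda|}Q_\mu(y).
\]
\end{thm}

The second statement is not a formal consequence of the first, because the expansion of $GQ_\lambda$ in $GP$-functions has terms of both signs (Chiu--Marberg \cite{ChiuMarberg}).

The change of variables itself is not new. It underlies the deformed power sums of Iwao \cite{Iwao}, and related substitutions are used by Lewis--Marberg \cite{LewisMarberg}. Hawkes \cite{Hawkes} obtained Schur $P$-positivity for a different deformation of the $P$-functions. The map $\kappa$ is a counterpart for flag varieties of the exceptional isomorphisms for permutohedral varieties found by Berget--Eur--Spink--Tseng \cite{BEST} and Eur--Fink--Larson--Spink \cite{EFLS}. What we contribute is the positivity.

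\subsection{Methods of proofs}
Like \cite{HIMN}, we start from Kazarian's resolution $f:Z\to\Omega_\lambda$. A localization argument expresses $\gamma_k$ as the pushforward of the $k$-th Segre class of a virtual bundle on $Z$. In effect this bundle records some vectors in the spaces $U\cap F_{g_i}$, and one vector in each $U\cap F_{g_i}^\perp$. The latter spaces jump in dimension on $Z$, so the Segre classes are not visibly effective.

We therefore push the whole construction forward to the cone of all such vectors over $\Omega_\lambda$, and estimate dimensions there. The estimate reduces to a sum of triangular numbers, and resembles those in the theory of small resolutions \cite{Zelevinsky}. In the orthogonal case only one component has the expected dimension, and none is larger. In the symplectic case further components of that dimension occur. We compute their multiplicities, and a second fractional linear substitution shows that they are nonnegative.

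\subsection{Beyond vexillary loci}
Two larger problems are not solved here. First, we do not know whether every Schubert variety of classical type is Cayley-alternating. For the non-maximal isotropic Grassmannians of \cite{HIMN}, Theorem \ref{mainvex} covers the $k$-strict partitions all of whose nonzero parts exceed $k$, and we make no claim for the others. Second, our proof is geometric and gives no tableau rule for $a_{\lambda\mu}$ or $b_{\lambda\mu}$. Nor does it extend to $K$-theory, or to the other classical types, the recent rules of Lam \cite{Lam} and Hodges--Yin \cite{HodgesYin} for Schubert structure constants in type A.

\subsection{Organization of the paper}
Section \ref{sec:cayley} constructs $\kappa$ and proves a Riemann--Roch formula for it. Section \ref{sec:segre} applies the formula to $\Omega_\lambda$. Theorem \ref{main} is proved in Section \ref{sec:BD} for types B and D, and in Section \ref{sec:C} for type C. Section \ref{sec:vex} treats vexillary loci, and Section \ref{sec:GQ} treats the $GP$- and $GQ$-functions.

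\section{The Cayley transform in $K$-theory}\label{sec:cayley}

\subsection{Preliminaries}
For a virtual bundle $W$ we write $c(W;u)=\sum c_k(W)u^k$ and $c(W)=c(W;1)$. Segre classes are defined by $\sum s_k(W)u^k=c(W;u)^{-1}$, as in \cite{Fulton}. The top Chern class of a vector bundle $A$ is denoted by $e(A)$.

We use the following standard facts about a product $X$ of flag varieties.
\begin{itemize}
\item The class of an effective cycle on $X$ is a nonnegative integer combination of Schubert classes.
\item The pullback of such a class along any morphism to $X$ is effective, by Kleiman's theorem \cite{Kleiman}.
\item Schubert varieties have rational singularities \cite{BrionKumar}.
\end{itemize}

Let $T\subset G$ be a maximal torus. The nonzero weights of $V$ are $\pm t_1,\dots,\pm t_n$, and the Weyl group acts on them by signed permutations. Put $\widehat S=\QQ[[t_1,\dots,t_n]]$ and
\[
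\ell(t)=\log\frac{2+t}{2-t}=t+\frac{t^3}{12}+\cdots.
\]
Let $\theta$ be the automorphism of $\widehat S$ given by $t_i\mapsto\ell(t_i)$. Since $\ell$ is odd,
\begin{equation}\label{eq:theta}
\theta(\alpha)=\ell(\alpha)\qquad\text{for all }\alpha\in\Lambda:=\{0,\pm t_1,\dots,\pm t_n\}.
\end{equation}

Let $X$ be a product of varieties $G/P$, with the diagonal action of $T$. The completed equivariant cohomology ring $\widehat H_T^*(X)$ embeds in $\prod_{p\in X^T}\widehat S$. Let $\theta$ act on each coordinate of this product.

\begin{lem}
The map $\theta$ restricts to an automorphism of $\widehat H_T^*(X)$, and it induces an automorphism of $H^*(X)$.
\end{lem}
\begin{proof}
The $\widehat S$-algebra $\widehat H_T^*(\Fl)$ is topologically generated by the classes $\eta_i=c_1(F_i/F_{i-1})$. Their restrictions to fixed points lie in $\Lambda$. Hence $\theta(\eta_i)=\ell(\eta_i)$, and the same argument applies to $\theta^{-1}$. The ring of $G/P$ is the subring of tuples that are constant on the fibers of $\Fl^T\to(G/P)^T$, so it is preserved too. Products are handled by the K\"unneth formula. Finally, $\theta$ preserves the ideal generated by $t_1,\dots,t_n$.
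\end{proof}

\begin{defn}
The \emph{Cayley transform} is $\kappa=\theta\circ\ch$, both in the equivariant and in the ordinary setting.
\end{defn}

Formula (\ref{eq:kappaL}) follows from $\theta(\eta_i)=\ell(\eta_i)$. By construction, $\kappa$ commutes with pullback along $\Fl\to G/P$ and with external products. It therefore commutes with restriction from $X\times X'$ to $X\times\{pt\}$.

\subsection{Riemann--Roch formula}
We write $[\alpha]$ for the one-dimensional $T$-module of weight $\alpha$.

\begin{lem}\label{lem:RR}
Let $Z$ be a smooth projective $T$-variety with finitely many fixed points, $f:Z\to X$ an equivariant morphism, and $W$ an equivariant virtual bundle on $Z$. Suppose that at each $q\in Z^T$ we can write
\[
T_{f(q)}X-T_qZ=\sum_j\nu_j[\alpha_j+\alpha_j'],
\qquad
W^\vee|_q\equiv\sum_j\nu_j\big([\alpha_j]+[\alpha_j']\big)\pmod{\ZZ[0]},
\]
where $\nu_j\in\ZZ$, $\alpha_j,\alpha_j'\in\Lambda$ and $\alpha_j+\alpha_j'\neq0$. Then
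\[
\kappa(f_*[\calO_Z])=\sum_{k\geq0}\left(-\frac12\right)^kf_*s_k(W).
\]
\end{lem}
\begin{proof}
By localization in $K$-theory, for $p\in X^T$ we have
\[
\ch(f_*[\calO_Z])|_p=\sum_{q\in Z^T,\ f(q)=p}\ \prod_j\big(1-e^{-\alpha_j-\alpha_j'}\big)^{\nu_j}.
\]
For $\alpha,\alpha'\in\Lambda$, equation (\ref{eq:theta}) gives
\[
\theta\big(1-e^{-\alpha-\alpha'}\big)
=1-\frac{(2-\alpha)(2-\alpha')}{(2+\alpha)(2+\alpha')}
=\frac{\alpha+\alpha'}{(1+\alpha/2)(1+\alpha'/2)}.
\]
Thus $\theta$ takes the summand indexed by $q$ to
\[
\frac{e(T_pX)}{e(T_qZ)}\cdot\frac{1}{c(W;-1/2)|_q}.
\]
By localization in cohomology, these terms add up to the restriction of $f_*\big(c(W;-1/2)^{-1}\big)$ to $p$.
\end{proof}

\section{Segre class formula for degeneracy loci}\label{sec:segre}
From here to the end of Section \ref{sec:C}, let $X=\Fl\times\calG$, $\Omega=\Omega_\lambda$ and $G_i=F_{g_i}$. Pullbacks of bundles are omitted from the notation. The three types differ only through the following data, in which $A$ denotes a vector bundle.
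\[
\begin{array}{c|c|c|c}
\text{type}&\epsilon&\TT(A)&\operatorname{rank}\TT(A),\ \ a=\operatorname{rank}A\\ \hline
\mathrm B&0&\wedge^2A+A&a(a+1)/2\\
\mathrm C&1&\Sym^2A&a(a+1)/2\\
\mathrm D&-1&\wedge^2A&a(a-1)/2
\end{array}
\]
The tangent bundle of $\calG$ has class $\TT(U^\vee)$.

\subsection{Resolution of singularities}
Let $Z$ be the variety of triples $(F_\bullet,D_\bullet,U)$, where $(F_\bullet,U)\in X$ and
\[
0=D_0\subset D_1\subset\cdots\subset D_r\subset U,\qquad \dim D_i=i,\qquad D_i\subset G_i.
\]
Let $f:Z\to X$ forget $D_\bullet$, and put $L_i=D_i/D_{i-1}$.

To build $Z$ over $\Fl$, choose the lines $L_i\subset G_i/D_{i-1}$ in turn. Then choose a maximal isotropic subspace $U/D_r$ of $D_r^\perp/D_r$, which in type D must lie in the appropriate family. Hence $Z$ is smooth, projective and irreducible, with finitely many $T$-fixed points. In equivariant $K$-theory,
\begin{equation}\label{eq:TZ}
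T_Z=T_{\Fl}+\sum_{i=1}^rL_i^\vee\otimes(G_i/D_i)+\TT\big((U/D_r)^\vee\big).
\end{equation}

The image of $f$ is $\Omega$. Let $\Omega^\circ\subset\Omega$ be the open set where $\dim(U\cap G_i)=i$ for all $i$. It is nonempty, as one sees from coordinate subspaces. Over $\Omega^\circ$ the map $f$ is an isomorphism, with inverse $D_i=U\cap G_i$. Since $\Omega$ is a locally trivial bundle of Schubert varieties over $\Fl$, it has rational singularities. Therefore
\begin{equation}\label{eq:rational}
f_*[\calO_Z]=[\calO_\Omega].
\end{equation}

\subsection{Pushforward formula}
Define nonnegative integers
\[
d_i=g_{i+1}-g_i-1\quad(1\leq i<r),\qquad d_r=n+\epsilon-g_r.
\]
Their partial sums are
\begin{equation}\label{eq:mj}
d_j+\cdots+d_r=(n+\epsilon-r)-(g_j-j).
\end{equation}
Consider the following virtual bundle on $Z$:
\begin{equation}\label{eq:W}
W=\sum_{i=1}^r\big(U-(G_i/D_i)^\vee\big)+\sum_{i=1}^rd_iD_i.
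\end{equation}

\begin{prop}\label{prop:segre}
We have $\kappa[\calO_\Omega]=\sum_{k\geq0}(-1/2)^k\gamma_k$, where $\gamma_k=f_*s_k(W)$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:RR}, using (\ref{eq:rational}). By (\ref{eq:TZ}),
\[
T_X-T_Z=\TT(U^\vee)-\TT\big((U/D_r)^\vee\big)-\sum_iL_i^\vee\otimes(G_i/D_i).
\]
At a fixed point, every weight of every term on the right is a nonzero sum of two elements of $\Lambda$. For the summand $A$ of $\TT(A)$ in type B, the second element is $0$.

Replace each weight by its two summands. If $A$ and $A'$ have ranks $a$ and $a'$, this turns $A\otimes A'$ into $a'A+aA'$. It turns $\TT(A)$ into $(a+\epsilon)A$, up to trivial summands. We obtain
\[
(n+\epsilon)U^\vee-(n-r+\epsilon)(U/D_r)^\vee-\sum_i\big((g_i-i)L_i^\vee+G_i/D_i\big).
\]
The dual of this class is
\[
rU-\sum_i(G_i/D_i)^\vee+\sum_j\big((n+\epsilon-r)-(g_j-j)\big)L_j,
\]
which equals $W$ by (\ref{eq:mj}).
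\end{proof}

\section{Positivity for orthogonal Grassmann bundles}\label{sec:BD}
The first two subsections apply in all three types.

\subsection{The cone of vectors}
Let $\calA=U^{\oplus(r+d_1+\cdots+d_r)}$, a bundle on $X$. We write its elements as tuples $(\xi_i,v_{ij})$ with $1\leq i\leq r$ and $1\leq j\leq d_i$. On $Z$ there is a bundle map
\[
\varphi:\calA\longrightarrow
\calE:=\bigoplus_i(G_i/D_i)^\vee\oplus\bigoplus_i(U/D_i)^{\oplus d_i}.
\]
It sends $\xi_i$ to the functional $\langle\xi_i,-\rangle$, and $v_{ij}$ to its class modulo $D_i$. We have $W=\calA-\calE$. Let $w\geq0$ be the rank of $W$, and put $N=\dim\Omega+w$.

\begin{defn}
Let $\calC\subset\calA|_\Omega$ be the closed subset whose fiber over $(F_\bullet,U)$ is the vector space
\[
\bigoplus_i(U\cap G_i^\perp)\oplus\bigoplus_i(U\cap G_i)^{\oplus d_i}.
\]
Let $\overline\calC$ be its closure in the bundle of lines $\pi:\PP(\calA\oplus\calO)\to X$. Put $h=c_1(\calO(1))$.
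\end{defn}

On $\PP(\calA\oplus\calO)\times_XZ$, the map $\varphi$ defines a section of $\calE\otimes\calO(1)$. The zero locus of this section maps properly into $\overline\calC$. Push forward the localized top Chern class of the section \cite[\S14.1]{Fulton}, and denote the result by
\[
[\overline\calC]^\vir\in A_N(\overline\calC).
\]
The projective bundle formula gives
\begin{equation}\label{eq:gamma}
\pi_*\big(h^{w+k}\cap[\overline\calC]^\vir\big)
=f_*\Big(\sum_jc_j(\calE)\,s_{k-j}(\calA)\Big)=\gamma_k.
\end{equation}
Since $\calA$ is a subbundle of a trivial bundle, $\calO(1)$ is globally generated. This proves the following.

\begin{lem}\label{lem:reduce}
If $[\overline\calC]^\vir$ is represented by an effective cycle, then $\Omega$ is Cayley-alternating.
\end{lem}

\subsection{Dimensions of the strata}
Stratify $\Omega$ by the numbers $k_i=\dim(U\cap G_i)$. For a nonempty stratum $S$ put
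\[
\rho_i=k_i-i\geq0,\qquad \rho_0=0,\qquad \delta_i=\rho_i-\rho_{i-1}.
\]
The part $\calC_S$ of $\calC$ lying over $S$ is a vector bundle.

\begin{lem}\label{lem:dim}
The variety $\calC_S$ is irreducible, and
\[
N-\dim\calC_S=
\begin{cases}
\sum_i\delta_i(\delta_i+1)/2&\text{in types B and D},\\[2pt]
\sum_i\delta_i(\delta_i-1)/2&\text{in type C}.
\end{cases}
\]
\end{lem}
\begin{proof}
Every isotropic vector of $U^\perp$ lies in $U$. So $U^\perp\cap G_i=U\cap G_i$, and $\dim(U\cap G_i^\perp)=n-g_i+k_i$. Thus the rank of $\calC_S$ is
\begin{equation}\label{eq:excess}
w+\sum_i(1+d_i)\rho_i.
\end{equation}

To describe $S$, choose $F_\bullet$, then nested subspaces $K_i\subset G_i$ of dimensions $k_i$, and then $U\supset K_r$. These choices form an irreducible variety. Its open subset where $U\cap G_i=K_i$ for all $i$ maps bijectively onto $S$. Hence $S$ is irreducible, and
\[
\dim S=\dim\Fl+\sum_i(1+\delta_i)(g_i-i-\rho_i)+\frac{(n-k_r)(n-k_r\pm1)}2.
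\]
The sign is $+$ in types B and C, and $-$ in type D. Setting all $\rho_i=0$ gives $\dim\Omega$. Therefore
\[
\dim\Omega-\dim S
=\sum_i\rho_i-\sum_i\delta_i(g_i-i)+\sum_i\delta_i\rho_i+\rho_r(n-r)-\frac{\rho_r^2}2\pm\frac{\rho_r}2.
\]
Summation by parts gives
\[
\sum_i\delta_i(g_i-i)=\rho_r(g_r-r)-\sum_{i<r}d_i\rho_i,
\qquad
\sum_i\delta_i\rho_i=\frac{\rho_r^2}2+\frac12\sum_i\delta_i^2.
\]
Using $n-g_r=d_r-\epsilon$, we find
\[
\dim\Omega-\dim S=\sum_i(1+d_i)\rho_i+\frac12\sum_i\delta_i^2+\Big(\pm\frac12-\epsilon\Big)\rho_r.
\]
The coefficient of $\rho_r$ in the last term is $1/2$ in types B and D, and $-1/2$ in type C. Since $\rho_r=\sum\delta_i$, comparison with (\ref{eq:excess}) proves the lemma.
\end{proof}

The numbers $\delta(\delta\pm1)/2$ are nonnegative for all integers $\delta$. Hence $\dim\overline\calC=N$, and
\begin{equation}\label{eq:mS}
[\overline\calC]^\vir=\sum_{S:\ \dim\calC_S=N}m_S\,[\overline{\calC_S}]
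\end{equation}
for unique integers $m_S$. Over $\Omega^\circ$ the map $f$ is an isomorphism and $\varphi$ is surjective, so $m_{\Omega^\circ}=1$.

\subsection{Main theorem for types B and D}
\begin{thm}\label{thm:BD}
In types B and D, the class $[\overline\calC]^\vir$ is the fundamental class of the irreducible variety $\overline{\calC_{\Omega^\circ}}$. In particular, Theorem \ref{main} holds in these types.
\end{thm}
\begin{proof}
Suppose that $\dim\calC_S=N$. By Lemma \ref{lem:dim}, every $\delta_i$ is $0$ or $-1$. Since $\rho_0=0$ and all $\rho_i\geq0$, every $\rho_i$ vanishes. So (\ref{eq:mS}) has a single term, and Lemma \ref{lem:reduce} applies.

The projection $\Omega\to\Fl$ is flat. Hence $[\calO_\Omega]$ restricts to $[\calO_{X^\lambda}]$ on $\{pt\}\times\calG$. This restriction commutes with $\kappa$ and preserves effective classes, which proves the statement for $X^\lambda$.
\end{proof}

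\begin{cor}
In types B and D, let $H$ be a nef divisor class on $X$. Then the numbers $\int_X\gamma_kH^{\dim\Omega-k}$, for $0\leq k\leq\dim\Omega$, form a log-concave sequence.
\end{cor}
\begin{proof}
By (\ref{eq:gamma}) they are mixed intersection numbers of the nef classes $h$ and $H$ on an irreducible projective variety. Apply the Khovanskii--Teissier inequalities \cite[\S1.6]{Lazarsfeld}.
\end{proof}

\section{Positivity for Lagrangian Grassmann bundles}\label{sec:C}
In type C, every nonempty stratum with all $\delta_i\in\{0,1\}$ gives a term of (\ref{eq:mS}). Fix such a stratum $S$. We shall prove that $m_S\geq0$.

All our constructions are $G$-equivariant, and $\Fl$ is homogeneous. So $m_S$ can be computed in one fiber over $\Fl$. In this section the flag $F_\bullet$ is fixed, and $\Omega$, $Z$, $S$ and $\calC$ denote the corresponding fibers. We may also discard the hyperplane at infinity, and work with the restriction $[\calC]^\vir$ of the virtual class to $\calC$.

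\subsection{An integral formula for the multiplicity}
Choose a general point $U_0\in S$, and put $K_i=U_0\cap G_i$. The reduced fiber of $f$ over $U_0$ is
\[
\Phi=\{D_1\subset\cdots\subset D_r\mid D_i\subset K_i\}.
\]
It is a tower of projective bundles. The bundles $C_i=K_i/D_i$ on $\Phi$ are globally generated, of rank $\rho_i$, and
\begin{equation}\label{eq:TPhi}
T_\Phi=\sum_iL_i^\vee\otimes C_i.
\end{equation}

\begin{lem}\label{lem:mult}
We have $m_S=\int_\Phi I$, where
\[
I=\frac{\prod_ie(C_i)^{d_i}\,c(C_i^\vee)}
{c(\Sym^2C_r^\vee)\;c(C_r^\vee)^{n-k_r}\prod_ic(L_i^\vee)^{g_i-k_i}}.
\]
\end{lem}
\begin{proof}
Two isotropic flags admit a common adapted symplectic basis. So there is a Lagrangian complement $U_1$ of $U_0$ with $G_i=K_i\oplus(G_i\cap U_1)$ for all $i$. Let $\Gm$ act trivially on $U_0$ and by its standard character $\CC_t$ on $U_1$, and put $t=c_1(\CC_t)$.

The symplectic form is then an equivariant map $V\otimes V\to\CC_t$. The group acts on $\calG$, $Z$ and $\calC$, and it preserves the strata. The map $\varphi$ is equivariant once each $(G_i/D_i)^\vee$ is tensored with $\CC_t$. Since $N=\dim\calC$, the expansion (\ref{eq:mS}) holds in the equivariant Chow group \cite{EdidinGraham}, with the same coefficients.

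Let $\iota:\{U_0\}\to\calG$ be the inclusion. All weights of $T_{U_0}\calG$ equal $t$. The fiber $\calK$ of $\calC$ over $U_0$ is a vector space with trivial action, so $A_*^{\Gm}(\calK)=\ZZ[t]\cdot[\calK]$. We compute the refined Gysin pullback $\iota^![\calC]^\vir$ in this group in two ways.

First we use (\ref{eq:mS}). A component $\overline{\calC_{S'}}$ with $S'\neq S$ does not contain $\calC_S$. As $U_0$ is general, this component meets $\calK$ in a proper closed subset. Its Gysin pullback is supported on that subset, and so it vanishes in $A_*(\calK)\otimes\ZZ[t]$. Near $U_0$, the remaining component is a vector bundle over the smooth variety $S$. The excess intersection formula gives
\begin{equation}\label{eq:first}
\iota^![\calC]^\vir=m_S\,t^{\codim(S,\calG)}\,[\calK].
\end{equation}

Next we use the definition of the virtual class. The variety $\Phi$ is pointwise fixed. By (\ref{eq:TZ}) and (\ref{eq:TPhi}), its normal bundle in $Z$ has class
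\[
N_\Phi=\Big(\Sym^2(U_0/D_r)^\vee+\sum_i(g_i-k_i)L_i^\vee\Big)\otimes\CC_t.
\]
The pushforward of $\iota^![Z]$ from $\Phi$ to $Z$ is $f^*[U_0]$, and the restriction of this class to $\Phi$ is $t^{\dim\calG}$. By the self-intersection formula, after inverting $t$ we have
\[
\iota^![Z]=t^{\dim\calG}\,e(N_\Phi)^{-1}\cap[\Phi].
\]

Along $\Phi$ the map $\varphi$ has constant rank, with
\[
\ker\varphi=\bigoplus_i(U_0\cap G_i^\perp)\oplus\bigoplus_iD_i^{\oplus d_i},
\qquad
\operatorname{coker}\varphi=\bigoplus_iC_i^\vee\otimes\CC_t.
\]
On the total space of $\calA|_\Phi$, the localized top Chern class is therefore $e(\operatorname{coker}\varphi)\cap[\ker\varphi]$. The class of the subbundle $\ker\varphi$ in $\Phi\times\calK$ is $\prod_ie(C_i)^{d_i}$. Refined Gysin maps commute with proper pushforward, flat pullback and localized Chern classes. Hence
\begin{equation}\label{eq:second}
\iota^![\calC]^\vir
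=t^{\dim\calG}\left(\int_\Phi\frac{\prod_ie(C_i)^{d_i}\,e(C_i^\vee\otimes\CC_t)}{e(N_\Phi)}\right)[\calK].
\end{equation}

Compare (\ref{eq:first}) and (\ref{eq:second}) at $t=1$, where $e(A\otimes\CC_t)$ becomes $c(A)$. The bundle $U_0/D_r$ is an extension of a trivial bundle of rank $n-k_r$ by $C_r$. So
\[
c\big(\Sym^2(U_0/D_r)^\vee\big)=c(\Sym^2C_r^\vee)\,c(C_r^\vee)^{n-k_r},
\]
and the lemma follows.
\end{proof}

\subsection{A change of variables}
The class $I$ has terms of both signs. The next lemma allows us to replace it by a positive class with the same integral.

Let $\Psi$ be a power series in the Chern roots of $C_1,\dots,C_r$, symmetric in the roots of each bundle. Let $\Psi^\sharp$ be the series obtained by replacing every root $a$ by $a/(1-a)$.

\begin{lem}\label{lem:mobius}
We have
\[
\int_\Phi\Psi=\int_\Phi\Psi^\sharp\prod_ic(C_i^\vee)\,c(L_i^\vee)^{\rho_i}.
\]
\end{lem}
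\begin{proof}
Choose a basis of $K_r$ adapted to the flag $K_\bullet$. Its diagonal torus, with weights $a_1,\dots,a_{k_r}$, acts on $\Phi$ with finitely many fixed points. By (\ref{eq:TPhi}), the tangent weights at a fixed point are the differences $a_p-a_q$, where for some $i$ the weight of $L_i$ is $a_q$ and $a_p$ is a weight of $C_i$. By localization, $\int_\Phi\Psi$ is the constant term of the power series
\[
\sum_{D_\bullet\text{ fixed}}\frac{\Psi|_{D_\bullet}}{\prod(a_p-a_q)}.
\]
Substituting $a_j/(1-a_j)$ for every $a_j$ leaves the constant term unchanged. It replaces $\Psi$ by $\Psi^\sharp$, and it replaces $a_p-a_q$ by
\[
\frac{a_p-a_q}{(1-a_p)(1-a_q)}.
\]
The resulting sum is the localization formula for the integral on the right.
\end{proof}

\subsection{Main theorem for type C}
\begin{thm}\label{thm:C}
In type C the multiplicities in (\ref{eq:mS}) are
\[
m_S=\sum_\nu\int_\Phi s_\nu(C_r)\prod_ie(C_i)^{d_i}.
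\]
Here $\nu$ runs over the partitions with all parts even, and $s_\nu(C_r)$ is the Schur polynomial in the Chern roots of $C_r$. In particular $m_S\geq0$, and Theorem \ref{main} holds in type C.
\end{thm}
\begin{proof}
Let $z_1,\dots,z_{\rho_r}$ be the Chern roots of $C_r$, and take
\[
\Psi=\prod_ie(C_i)^{d_i}\prod_{p\leq q}\frac1{1-z_pz_q}.
\]
By Littlewood's identity \cite[I.5, Example 5]{Macdonald}, the second product is $\sum_\nu s_\nu(C_r)$. From
\[
1-\frac{z}{1-z}\cdot\frac{z'}{1-z'}=\frac{1-z-z'}{(1-z)(1-z')}
\]
we get
\[
\Psi^\sharp=\prod_i\frac{e(C_i)^{d_i}}{c(C_i^\vee)^{d_i}}\cdot
\frac{c(C_r^\vee)^{\rho_r+1}}{c(\Sym^2C_r^\vee)}.
\]
Since $k_i=i+\rho_i$, the integrand on the right in Lemma \ref{lem:mobius} equals $I\cdot R$, where
\[
R=c(C_r^\vee)^{n+1-r}\prod_ic(C_i^\vee)^{-d_i}\prod_jc(L_j^\vee)^{g_j-j}.
\]
The bundles $K_i$ are trivial, so $c(C_i^\vee)=\prod_{j\leq i}c(L_j^\vee)^{-1}$. The exponent of $c(L_j^\vee)$ in $R$ is thus
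\[
-(n+1-r)+(d_j+\cdots+d_r)+(g_j-j),
\]
which is zero by (\ref{eq:mj}). Hence $R=1$, and Lemmas \ref{lem:mult} and \ref{lem:mobius} give $m_S=\int_\Phi\Psi$.

Each $C_i$ is globally generated. Every term of $\Psi$ is therefore the pullback of an effective class from a product of Grassmannians, and $m_S\geq0$. Lemma \ref{lem:reduce} now proves the assertion for $\Omega_\lambda$. The assertion for $X^\lambda$ follows by restriction, as in Theorem \ref{thm:BD}.
\end{proof}

\begin{cor}
In types B, C and D, every closed subvariety $Y\subset\calG$ with rational singularities is Cayley-alternating.
\end{cor}
\begin{proof}
Brion's theorem \cite{Brion} states that
\[
[\calO_Y]=\sum_{|\lambda|\geq\codim Y}(-1)^{|\lambda|-\codim Y}\,n_\lambda\,[\calO_{X^\lambda}]
\]
with nonnegative integers $n_\lambda$. Apply Theorem \ref{main} to each term.
\end{proof}

\section{Vexillary degeneracy loci}\label{sec:vex}

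\subsection{Reduction to the diagonal}
We use the doubling construction of Anderson--Fulton \cite{AndersonFulton}.

\begin{proof}[Proof of Theorem \ref{mainvex}]
Give $V'=V\oplus V$ the form $\langle\,,\rangle\oplus(-\langle\,,\rangle)$. This space has type C if $V$ has type C, and type D otherwise. Let $G'$, $\Fl'$ and $\calG'$ be its group, flag variety and maximal isotropic Grassmannian. Take $\calG'$ to be the component that contains the diagonal $\Delta$.

Choose a monotone lattice path from $(0,0)$ to $(n,n)$ through the points $(p_i,q_i)$. As $(a,b)$ runs along the path, the spaces $E_a\oplus F_b$ form an isotropic flag in $V'$. In type B this flag is one step short, and we complete it in the unique way within a chosen family. We obtain a $G\times G$-equivariant morphism
\[
\psi:\Fl\times\Fl\longrightarrow\Fl'.
\]

Each tautological line bundle on $\Fl'$ pulls back to a tautological line bundle on one of the two factors, with one exception. In type B the last one pulls back to $E_n^\perp/E_n$, which is trivial. These line bundles generate $K(\Fl')\otimes\QQ$. So (\ref{eq:kappaL}) shows that $\psi^*$ commutes with $\kappa$.

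Form the locus (\ref{eq:Omega}) for $V'$ with $g_i=p_i+q_i$. It is flat over the homogeneous space $\calG'$. By Theorem \ref{main}, its fiber $Y\subset\Fl'$ over $\Delta$ is Cayley-alternating. Since $\Delta\cap(E_a\oplus F_b)\cong E_a\cap F_b$, we have $\psi^{-1}(Y)=\Omega_{p,q}$ as sets.

Let $P\subset G'$ be the stabilizer of $\Delta$. The $G\times G$-orbit of $\Delta$ consists of the graphs of elements of $G$, and it is open in $\calG'=G'/P$. Hence the multiplication map $P\times(G\times G)\to G'$ is smooth. It follows that
\[
P\times(\Fl\times\Fl)\longrightarrow\Fl',\qquad (g,z)\longmapsto g\cdot\psi(z),
\]
is smooth. As $Y$ is $P$-stable, its scheme-theoretic inverse image under this map is $P\times\psi^{-1}(Y)$. Thus $\psi^{-1}(Y)$ is reduced, it has the same codimension as $Y$, and $\psi^*[\calO_Y]=[\calO_{\Omega_{p,q}}]$.

The map $\psi^*$ preserves effective classes, so $\Omega_{p,q}$ is Cayley-alternating. This locus is flat over the second factor $\Fl$, and restriction to a fiber gives the last assertion.
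\end{proof}

\subsection{Comparison with the Chern character}
\begin{example}\label{ex:ch}
Let $V$ be symplectic with $n\geq4$, and fix a nonzero vector $v$. In the Grassmannian of isotropic planes $E$, consider the Schubert variety
\[
Y=\{E\mid v\in E\}\cong\PP(v^\perp/v)=\PP^{2n-3}.
\]
Its inverse image in $\Fl$ is vexillary, with $r=1$, $p_1=2$ and $q_1=1$. The normal bundle of $Y$ is $V/E$, whose class on $Y$ is $-\calO(-1)$ up to trivial summands. Let $j$ be the inclusion of $Y$, and let $\eta$ be the hyperplane class of $Y$. Grothendieck--Riemann--Roch gives
\[
\ch[\calO_Y]=j_*\frac{\eta}{e^\eta-1}
=j_*\Big(1-\frac\eta2+\frac{\eta^2}{12}-\frac{\eta^4}{720}+\cdots\Big).
\]
The term of degree four is a negative multiple of a Schubert class. So the signs of the Chern character do not alternate.
\end{example}

\section{Functions representing Schubert classes}\label{sec:GQ}
In this section $\calG$ has type B or C.

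\subsection{The basic generating functions}
Set $\beta=-1$ and $\bar x=-x/(1-x)$. Put
\[
R(u)=\prod_i\frac{1+ux_i}{1+u\bar x_i},\qquad
q(u)=\prod_i\frac{1+uy_i}{1-uy_i}.
\]
Write $U=M_1+\cdots+M_n$ by the splitting principle, and let $c^K(U^\vee;u)=\prod_j\big(1+u(1-[M_j])\big)$. We use two known results.
\begin{enumerate}
\item[(a)] (Pragacz \cite{Pragacz}.) Let $\Gamma$ be the $\QQ$-algebra generated by the coefficients of $q(u)$. There is a homomorphism $\Gamma\to H^*(\calG)$ with $q(u)\mapsto c(U^\vee;u)$. It sends $P_\mu$ in type B, and $Q_\mu$ in type C, to $[X^\mu]$ if $\mu_1\leq n$ and to zero otherwise.
\item[(b)] (\cite[\S10]{HIMN}, with $k=0$ and the equivariant parameters set to zero.) The Pfaffian formulas express $GP_\lambda$ and $GQ_\lambda$ as formally convergent series in the coefficients of $R(u)$. Assume $\lambda_1\leq n$. Replacing $R(u)$ by $c^K(U^\vee;u)=c^K(U;u)^{-1}$ turns these series into $[\calO_{X^\lambda}]$, in types B and C respectively.
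\end{enumerate}

\subsection{Positivity of the $GP$- and $GQ$-functions}
\begin{proof}[Proof of Theorem \ref{mainGQ}]
The functions are homogeneous when $\beta$ has degree $-1$, so we may take $\beta=-1$. Then $x_i=y_i/(1+y_i/2)$ and $\bar x_i=-y_i/(1-y_i/2)$. It follows that
\[
R(u)=\frac{q(u+1/2)}{q(1/2)}.
\]
In particular, $GP_\lambda(x)$ and $GQ_\lambda(x)$ lie in the graded completion of $\Gamma$.

Let $\eta_j=c_1(M_j^\vee)$. By (\ref{eq:kappaL}) we have $\kappa(1-[M_j])=\eta_j/(1+\eta_j/2)$, and hence
\[
\kappa\big(c^K(U^\vee;u)\big)=\frac{c(U^\vee;u+1/2)}{c(U^\vee;1/2)}.
\]
This is the image of $R(u)$ under the homomorphism in (a). By (b), that homomorphism sends $GP_\lambda(x)$ in type B, and $GQ_\lambda(x)$ in type C, to $\kappa[\calO_{X^\lambda}]$.

Given $\mu$, take $n\geq\max(\lambda_1,\mu_1)$. Then $a_{\lambda\mu}$, or $b_{\lambda\mu}$, is the coefficient of $[X^\mu]$ in the class $\gamma_{|\mu|-|\lambda|}$ of (\ref{eq:alt}) for $X^\lambda$. It is a nonnegative integer by Theorem \ref{main}. By Proposition \ref{prop:segre} this class is supported on $X^\lambda$, so the coefficient vanishes unless $\mu\supseteq\lambda$.
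\end{proof}

\begin{example}
Put $b=\beta/2$. Our substitution gives $\prod_i(1+\beta x_i)=q(b)$, so
\begin{align*}
GP_1(x)&=\frac{q(b)-1}{2b}=P_1+bP_2+b^2P_3+\cdots,\\
GQ_1(x)&=\frac{q(b)^2-1}{2b}=Q_1+2bQ_2+b^2(3Q_3+Q_{21})+\cdots.
\end{align*}
In the second case, $\calC$ consists of pairs of vectors in $U\cap F_n$. For $n\geq2$ it has a second component of dimension $N$, lying over the stratum where $\dim(U\cap F_n)=2$. There $\Phi=\PP^1$, and Theorem \ref{thm:C} gives multiplicity $\int_{\PP^1}c_1(C_1)=1$. This component accounts for the term $Q_{21}$.
\end{example}

\end{document}
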